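\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of local well-posedness for the modified
Schr\"odinger map in $H^{3/4+\eps}(\R^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kato and Koch on the modified
Schr\"odinger map in $H^s(\R^2)$, $s>3/4$. The difference of two
solutions is controlled by the product rule for finite differences and
one integration by parts.
\end{abstract}

\section{Introduction}

The Dirichlet energy of maps between manifolds gives rise to harmonic
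maps and to their heat, wave and Schr\"odinger flows. For maps $m$ from
the plane to the unit sphere the last of these reads
$\partial_t m=m\times\Delta m$. It describes a ferromagnet in the
continuum limit \cite{SSB}. Let $z$ be the stereographic coordinate of
$m$. Nahmod, Stefanov and Uhlenbeck \cite{NSU} take as unknowns
$u_j=e^{i\psi}\partial_jz/(1+|z|^2)$, fix the phase $\psi$ by the Coulomb
condition, and arrive at the modified Schr\"odinger map equation
\begin{equation}\label{msm}
\begin{split}
i\partial_tu_1+\Delta u_1&=-2iA\cdot\nabla u_1+(A_0+|A|^2)u_1
   +4i\Im(u_2\bar u_1)u_2,\\
i\partial_tu_2+\Delta u_2&=-2iA\cdot\nabla u_2+(A_0+|A|^2)u_2
   +4i\Im(u_1\bar u_2)u_1.
\end{split}
\end{equation}
Here, with $G(x)=(x_2,-x_1)/(2\pi|x|^2)$ and the Riesz transforms $R_j$,
\[
A=A[u]=4\,G*\Im(u_1\bar u_2),\qquad
A_0=4\sum_{j,k=1}^2R_jR_k\Re(u_j\bar u_k)+2|u|^2 .
\]
The field $A$ is real and divergence free. We read $A\cdot\nabla u$ as
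$\nabla\cdot(Au)$ and understand \eqref{msm} in the sense of
distributions.

\begin{remark}
We do not require that $u$ comes from a map. For the passage between the
two problems see \cite{NSVZ}.
\end{remark}

The system was solved in $H^s$ for $s>1$ in \cite{NSU}. Kato \cite{Kato}
and Kenig and Nahmod \cite{KN} constructed solutions for $s>1/2$, and
\cite{Kato} contains uniqueness in $H^1$. Later results at lower
regularity, such as \cite{BIKT}, concern small maps. Our purpose is to
simplify the proof of the following theorem of Kato and Koch \cite{KK}.

\begin{theorem}\label{main}
Let $s>3/4$ and $0<\eps\le\min\{s-3/4,1/2\}$, and put
$\sigma=s-1/2-\eps$, $q=4+\eps$. For every $u_0\in H^s(\R^2)$ there are
$T>0$ and a unique solution of \eqref{msm} with $u(0)=u_0$ in
\begin{equation}\label{class}
C([0,T];H^s)\cap L^2(0,T;C^\sigma).
\end{equation}
Any two solutions $u,v$ in this class, on any finite interval $[0,T]$,
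satisfy
\begin{equation}\label{diff}
\begin{split}
&\|u(t)-v(t)\|_{H^{-1/2}}\\
&\qquad\le\exp\Bigl\{c\bigl(1+\|u\|_{L^4B^{1/2}_{q,2}}^2
 +\|v\|_{L^4B^{1/2}_{q,2}}^2\bigr)^2\Bigr\}\|u(\tau)-v(\tau)\|_{H^{-1/2}}
\end{split}
\end{equation}
for all $t,\tau\in[0,T]$. Here $c=C_\eps(1+T+TK^4)$ and
$K=\|u\|_{L^\infty H^{1/2}}+\|v\|_{L^\infty H^{1/2}}$.
\end{theorem}

For $T\le1$, the setting of the proof in \cite[Section 5]{KK}, $c$ is
bounded in terms of $K$ and $\eps$. By uniqueness the local solutions
combine to a maximal one, which lies in \eqref{class} on every compact
interval of existence.

The decision to measure the difference in $H^{-1/2}$, with the drift kept
in the linear part, is due to Kato and Koch. Their proof of \eqref{diff}
uses paraproducts, a separate analysis of the low and high frequencies of
$A$, and interpolation and duality for a linear propagator. Two
observations replace all of this.

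First, multiplication by a solution maps the \emph{homogeneous} space
$\dot H^{1/2}$ into the \emph{inhomogeneous} space $H^{1/2}$. This is
H\"older's inequality for finite differences. The delicate term
$\nabla\cdot((A[u]-A[v])v)$ therefore arises from $u-v$ through a chain of
bounded maps,
\[
H^{-1/2}\xrightarrow{\ \text{multiply}\ }\dot H^{-1/2}
\xrightarrow{\ G*\ }\dot H^{1/2}
\xrightarrow{\ \text{multiply}\ }H^{1/2}
\xrightarrow{\ \nabla\cdot\ }H^{-1/2},
\]
and the slow decay of $G$ needs no attention. Second, the square of the
$H^{-1/2}$ norm is an integral of squared $H^{-1}$ norms, and for these
the drift is handled by an integration by parts. This applies directly to
the rough solutions.

The devices themselves are classical. Ginibre and Velo \cite{GV} use
finite differences and homogeneous norms for the same system in $H^s$,
$s>1$. The integral is Balakrishnan's formula for a square root. The
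integration by parts is the stress tensor identity that underlies the
transport estimates in \cite{RS,HRS}.

Sections \ref{prod}--\ref{sdiff} prove \eqref{diff}. Existence is taken
from \cite{Kato} in \cite{KK}. We include a proof in the appendix, so that
Theorem \ref{main} rests on textbook facts alone.

Notation: $\|\cdot\|_p$ is the norm of $L^p(\R^2)$, and
$\langle\cdot,\cdot\rangle$ is the $L^2$ inner product, extended by
duality. We write $L^pY$ for $L^p(0,T;Y)$ and $\Lambda=(1-\Delta)^{1/2}$,
so that $\|f\|_{H^s}=\|\Lambda^sf\|_2$. Implicit constants depend only on
$\eps$ and $s$, and in Sections \ref{prod}--\ref{sdiff} only on $\eps$.

\section{Preliminary results}

We write \eqref{msm} as
\begin{equation}\label{form}
\partial_tu=i\Delta u+N(u),\qquad
N(u)=-2\nabla\cdot(A[u]u)+V[u]u,
\end{equation}
where $V[u]=Q[u]-i|A[u]|^2I$ is a $2\times2$ matrix. The entries of $Q[u]$
and of $\nabla A[u]$ are linear combinations of the functions
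\begin{equation}\label{quad}
u_j\bar u_k,\qquad R_lR_m(u_j\bar u_k).
\end{equation}

The facts about function spaces below are standard; see
\cite[Chapters 1 and 2]{BCD}. Let $P_j$, $j\ge0$, be the Littlewood--Paley
operators, with real radial symbols supported in $|\xi|\le2$ for $j=0$ and
in $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge1$. The norm of $B^s_{p,r}$ is the
$\ell^r$ norm of $2^{js}\|P_jf\|_p$. We have $H^s=B^s_{2,2}$ and
$B^\sigma_{\infty,1}\subset C^\sigma\subset B^\sigma_{\infty,\infty}$.
Put
\[
\delta_hf=f(\cdot+h)-f,\qquad
[f]_p=\Bigl(\int_{\R^2}\|\delta_hf\|_p^2\,\frac{dh}{|h|^3}\Bigr)^{1/2}.
\]
Then $\|f\|_p+[f]_p$ is an equivalent norm on $B^{1/2}_{p,2}$. Moreover
$[f]_2$ is a constant multiple of the norm of $\dot H^{1/2}$. This space
embeds into $L^4$, and its dual is $\dot H^{-1/2}\subset H^{-1/2}$.

We work in
\[
X=B^{1/2}_{4,2}\cap B^{1/2}_{q,2},\qquad
\|f\|_X=\|f\|_4+[f]_4+\|f\|_q+[f]_q .
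\]
The Riesz transforms are bounded on $X$, since they are bounded on $L^4$
and $L^q$ and commute with $\delta_h$. As $4<q<\infty$, the inequalities
of Bernstein and H\"older give
\begin{equation}\label{emb}
\|f\|_\infty\lesssim\|f\|_X\lesssim\|f\|_{W^{1,4}},\qquad
\|f\|_X\lesssim\|f\|_{H^{1/2}}+\|f\|_{B^{1/2}_{q,2}} .
\end{equation}
They also give
$\|P_jf\|_p\lesssim2^{j\eps/8}\|P_jf\|_2^{1/2}\|P_jf\|_\infty^{1/2}$ for
$p=4,q$. Since $s+\sigma\ge1+\eps$, it follows that
\begin{equation}\label{interp}
\|f\|_X^2\lesssim\|f\|_{H^s}\|f\|_{C^\sigma}.
\end{equation}
Thus the class \eqref{class} is contained in $L^\infty H^{1/2}\cap L^4X$.
This is where the exponent $3/4$ comes from.

The next statement is essentially due to Kato \cite{Kato}; strong
continuity in time was added in \cite{KK}. It is proved in the appendix.

\begin{theorem}\label{exist}
For $u_0\in H^s$ there are $T\in(0,1]$, depending only on $s$, $\eps$ and
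$\|u_0\|_{H^s}$, and a solution of \eqref{msm} in the class \eqref{class}
with $u(0)=u_0$.
\end{theorem}

\section{Products in Sobolev spaces}\label{prod}

\begin{lemma}\label{product}
Let $g\in X$. For $f$ in $X$, $\dot H^{1/2}$ and $L^2$ respectively,
\begin{align}
\|fg\|_X&\lesssim\|g\|_X\|f\|_X,\label{p1}\\
\|fg\|_{H^{1/2}}&\lesssim\|g\|_X\|f\|_{\dot H^{1/2}},\label{p2}\\
\|fg\|_{\dot H^{-1/2}}&\lesssim\|g\|_X\|f\|_{H^{-1/2}}.\label{p3}
\end{align}
\end{lemma}

\begin{proof}
H\"older's inequality and $\delta_h(fg)=g(\cdot+h)\delta_hf+f\delta_hg$
give
\[
[fg]_p\le\|g\|_\infty[f]_p+\|f\|_\infty[g]_p,\qquad
[fg]_2\le\|g\|_\infty[f]_2+\|f\|_4[g]_4 .
\]
The first bound and $X\subset L^\infty$ yield \eqref{p1}. The second,
together with $\|fg\|_2\le\|f\|_4\|g\|_4$ and $\dot H^{1/2}\subset L^4$,
yields \eqref{p2}. Inequality \eqref{p3} is the dual of \eqref{p2}.
\end{proof}

\begin{lemma}\label{coeff}
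Let $u,v\in L^2\cap X$ and $M=\|u\|_2+\|u\|_X+\|v\|_2+\|v\|_X$. Then
\begin{gather}
\|A[u]-A[v]\|_{\dot H^{1/2}}+\|Q[u]-Q[v]\|_{\dot H^{-1/2}}
 \lesssim M\|u-v\|_{H^{-1/2}},\label{c1}\\
\|A[u]\|_X+\|\nabla A[u]\|_X+\|Q[u]\|_X\lesssim M^2 .\label{c2}
\end{gather}
\end{lemma}

\begin{proof}
Let $w=u-v$. By \eqref{p3}, the $\dot H^{-1/2}$ norm of
$u_j\bar u_k-v_j\bar v_k=w_j\bar u_k+v_j\bar w_k$ is
$\lesssim M\|w\|_{H^{-1/2}}$. This proves \eqref{c1}, because the symbol of
$R_lR_m$ is bounded and $|\widehat G(\xi)|\lesssim|\xi|^{-1}$.

The bounds for $\nabla A[u]$ and $Q[u]$ follow from \eqref{quad} and
\eqref{p1}. Taking $v=0$ in \eqref{c1} gives $\|A[u]\|_4\lesssim M^2$.
Hence $\|A[u]\|_X\lesssim\|A[u]\|_{W^{1,4}}\lesssim M^2$.
\end{proof}

\section{The energy estimate}

\begin{lemma}\label{energy}
Let $a\in L^1W^{1,\infty}$ be a real, divergence free vector field and let
$F\in L^1H^{-1/2}$. Suppose that $w\in L^\infty H^{1/2}$ solves
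\[
\partial_tw=i\Delta w-2\nabla\cdot(aw)+F .
\]
Then $\|w\|_{H^{-1/2}}^2$ is absolutely continuous, and
\[
\Bigl|\frac d{dt}\|w\|_{H^{-1/2}}^2\Bigr|
\le4\|\nabla a\|_\infty\|w\|_{H^{-1/2}}^2
 +2\|F\|_{H^{-1/2}}\|w\|_{H^{-1/2}} .
\]
\end{lemma}

\begin{proof}
We have $\partial_tw\in L^1H^{-3/2}$ and $\Lambda^{-1}w\in L^\infty H^{3/2}$.
A frequency cutoff and dominated convergence therefore show that
$\|w\|_{H^{-1/2}}^2$ is absolutely continuous, with derivative
\[
2\Re\langle\partial_tw,\Lambda^{-1}w\rangle
=-4\Re\langle\nabla\cdot(aw),\Lambda^{-1}w\rangle
 +2\Re\langle F,\Lambda^{-1}w\rangle .
\]
To bound the first term, fix $t$ and write
\[
\Lambda^{-1}w=\frac2\pi\int_0^\infty\varphi_\lambda\,d\lambda,\qquad
\varphi_\lambda=(\lambda^2+1-\Delta)^{-1}w\in H^2 .
\]
The integral converges in $H^1$, as
$\|\varphi_\lambda\|_{H^1}\le(1+\lambda^2)^{-3/4}\|w\|_{H^{1/2}}$. Since
$\Re\langle f,a\cdot\nabla f\rangle=0$ for $f=\varphi_\lambda$ and
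$f=\partial_j\varphi_\lambda$, integration by parts gives
\begin{align*}
\Re\langle\nabla\cdot(aw),\varphi_\lambda\rangle
&=-\Re\langle(\lambda^2+1-\Delta)\varphi_\lambda,
   a\cdot\nabla\varphi_\lambda\rangle\\
&=-\Re\sum_j\langle\partial_j\varphi_\lambda,
   (\partial_ja)\cdot\nabla\varphi_\lambda\rangle .
\end{align*}
The modulus of this is at most
$\|\nabla a\|_\infty\|\nabla\varphi_\lambda\|_2^2
\le\|\nabla a\|_\infty\langle w,\varphi_\lambda\rangle$.
Integrating in $\lambda$ we find
$|\Re\langle\nabla\cdot(aw),\Lambda^{-1}w\rangle|
\le\|\nabla a\|_\infty\|w\|_{H^{-1/2}}^2$.
\end{proof}

\section{The difference of two solutions}\label{sdiff}

We allow an error term $e$, which is used only in the appendix.

\begin{proposition}\label{lip}
Let $u,v\in L^\infty H^{1/2}\cap L^4X$ and $e\in L^1H^{-1/2}$, and let
$M=M(t)$ be as in Lemma \ref{coeff}. If $w=u-v$ satisfies
$\partial_tw=i\Delta w+N(u)-N(v)+e$, then for $t,\tau\in[0,T]$
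\[
\|w(t)\|_{H^{-1/2}}\le\exp\Bigl\{C\int_0^T(M^2+M^4)\Bigr\}
\bigl(\|w(\tau)\|_{H^{-1/2}}+\|e\|_{L^1H^{-1/2}}\bigr).
\]
\end{proposition}

\begin{proof}
Put $a=A[u]$, $b=A[u]-A[v]$ and $d=A[u]+A[v]$. Then $w$ solves the equation
of Lemma \ref{energy} with
\[
F=-2\nabla\cdot(bv)-i(b\cdot d)v+(Q[u]-Q[v])v+V[u]w+e .
\]
By Lemmas \ref{product} and \ref{coeff}, $\|a\|_{W^{1,\infty}}\lesssim M^2$
and
\begin{align*}
\|bv\|_{H^{1/2}}
 &\lesssim\|v\|_X\|b\|_{\dot H^{1/2}}
 \lesssim M^2\|w\|_{H^{-1/2}},\\
\|(b\cdot d)v\|_{H^{1/2}}
 &\lesssim\|d\|_X\|v\|_X\|b\|_{\dot H^{1/2}}
 \lesssim M^4\|w\|_{H^{-1/2}},\\
\|(Q[u]-Q[v])v\|_{H^{-1/2}}
 &\lesssim\|v\|_X\|Q[u]-Q[v]\|_{H^{-1/2}}
 \lesssim M^2\|w\|_{H^{-1/2}},\\
\|V[u]w\|_{H^{-1/2}}
 &\lesssim\|V[u]\|_X\|w\|_{H^{-1/2}}
 \lesssim(M^2+M^4)\|w\|_{H^{-1/2}} .
\end{align*}
Hence $\|F-e\|_{H^{-1/2}}\lesssim(M^2+M^4)\|w\|_{H^{-1/2}}$. Lemma
\ref{energy} and Gronwall's inequality, in either direction of time, give
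the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{interp}, Proposition \ref{lip} applies with $e=0$ to any two
solutions in the class \eqref{class}. By \eqref{emb},
\[
\int_0^T(M^2+M^4)\lesssim T+TK^4+\|u\|_{L^4B^{1/2}_{q,2}}^4
+\|v\|_{L^4B^{1/2}_{q,2}}^4 .
\]
This proves \eqref{diff}, and with it uniqueness. Existence is Theorem
\ref{exist}.
\end{proof}

\appendix
\section{Appendix}

We prove Theorem \ref{exist}. As in \cite{Kato,KN}, the method is that of
Koch and Tzvetkov \cite{KT}: the Strichartz estimate is applied on time
intervals whose length is the inverse of the frequency. Put
$1/p=(1-\eps)/2$ and $1/r=\eps/2$. On any interval $I$ this estimate reads
\cite[Section 2.3]{Caz}
\begin{equation}\label{str}
\|f\|_{L^p(I;L^r)}\lesssim\|f\|_{L^\infty(I;L^2)}
+\|(\partial_t-i\Delta)f\|_{L^1(I;L^2)} .
\end{equation}
We also use Moser's inequality \cite[Chapter 2]{BCD},
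\begin{equation}\label{moser}
\|fg\|_{H^s}\lesssim\|f\|_\infty\|g\|_{H^s}+\|g\|_\infty\|f\|_{H^s}.
\end{equation}
It remains true with $\|\nabla f\|_{H^s}$ in place of $\|f\|_{H^s}$,
because every derivative of $P_0f$ is bounded by a multiple of
$\|f\|_\infty$.

\medskip\noindent\emph{Step 1: approximation.}
From $G\in L^{3/2}+L^\infty$ and $H^{2/3}\subset L^2\cap L^6$ we obtain
\begin{equation}\label{crude}
\|A[u]\|_\infty\lesssim\|u\|_{H^{2/3}}^2,\qquad
\|Q[u]u\|_2\lesssim\|u\|_{H^{2/3}}^3 .
\end{equation}
The corresponding multilinear bounds hold for the same reason, so
$N:H^{2/3}\to H^{-1}$ is Lipschitz on bounded sets. Let $\Pi_n$ be the
orthogonal projection onto the frequencies $|\xi|\le2^n$. Then
\[
\partial_tu=i\Delta u+\Pi_nN(u),\qquad u(0)=\Pi_nu_0,
\]
is an ordinary differential equation in $\Pi_nL^2$. Its solution $u=u^n$
exists as long as $\|u\|_2$ stays bounded. In the next two steps we write
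\[
a=A[u],\qquad M=\|u\|_2+\|u\|_X,\qquad\beta=M^2+M^4,\qquad
R=\|u_0\|_{H^s}.
\]

\noindent\emph{Step 2: localization in frequency.}
By \eqref{quad} and \eqref{moser},
$\|\nabla a\|_{H^s}+\|Q[u]\|_{H^s}\lesssim M\|u\|_{H^s}$. We apply
\eqref{moser} and \eqref{c2} to $Q[u]u$, $au$ and $a\cdot(au)$ and get
\begin{equation}\label{tame}
\|au\|_{H^s}+\|V[u]u\|_{H^s}\lesssim\beta\|u\|_{H^s}.
\end{equation}
The field $a^j=\sum_{k\le\max(j-3,0)}P_ka$ is real and divergence free, and
\begin{gather}
(\partial_t-i\Delta)P_ju=\Pi_n(-2a^j\cdot\nabla P_ju+F_j),\label{loc}\\
F_j=-2[P_j,a^j\cdot\nabla]u-2P_j\nabla\cdot((a-a^j)u)+P_j(V[u]u).\notag
\end{gather}
Only the pieces $P_ku$ with $|k-j|\le2$ enter the commutator. The mean
value theorem, applied under the kernel of $P_j$, bounds $[P_j,a^j]$ on
$L^2$ by $C2^{-j}\|\nabla a\|_\infty$. Therefore
\begin{align*}
\|F_j\|_2\lesssim{}&\|\nabla a\|_\infty\sum_{|k-j|\le2}\|P_ku\|_2\\
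&+\|u\|_\infty\sum_{k\ge j-2}2^{j-k}\|P_k\nabla a\|_2+\|P_j(V[u]u)\|_2 ,
\end{align*}
and Young's inequality for sequences yields
\begin{equation}\label{Fj}
\Bigl(\sum_j2^{2js}\|F_j\|_2^2\Bigr)^{1/2}\lesssim\beta\|u\|_{H^s}.
\end{equation}

\noindent\emph{Step 3: uniform bounds.}
Suppose that $u$ exists on $[0,T]$, with $T\le1$ and $\int_0^T\beta\le1$.
Pairing \eqref{loc} with $P_ju=\Pi_nP_ju$ removes the drift, so that
$\|P_ju(t)\|_2\le\|P_ju_0\|_2+\int_0^t\|F_j\|_2$. By \eqref{Fj} and
Minkowski's inequality,
$\|u(t)\|_{H^s}\lesssim R+\int_0^t\beta\|u\|_{H^s}$. Gronwall's inequality
gives $\|u\|_{L^\infty H^s}\lesssim R$, and then
\begin{equation}\label{b1}
\sum_j2^{2js}\bigl(\|P_ju\|_{L^\infty L^2}^2+\|F_j\|_{L^1L^2}^2\bigr)
\lesssim R^2 .
\end{equation}

Now cut $[0,T]$ into $2^j$ equal intervals $I$. By \eqref{crude} and
\eqref{b1}, the right side of \eqref{loc} has norm
$\lesssim2^{-js}(R+R^3)$ in $L^1(I;L^2)$. We apply \eqref{str} on each $I$,
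sum the $p$th powers and use Bernstein's inequality:
\begin{equation}\label{b2}
\|P_ju\|_{L^pL^\infty}\lesssim2^{j(2/r+1/p-s)}(R+R^3)
=2^{-j(\sigma+\eps/2)}(R+R^3).
\end{equation}
Hence $\|u\|_{L^pC^\sigma}\lesssim R+R^3$. By \eqref{interp},
$\beta\lesssim1+R^4+R^2\|u\|_{C^\sigma}^2$. Since $1-2/p=\eps$, this gives
$\int_0^T\beta\le C(R)T^\eps$.

Fix $T\le1$ with $C(R)T^\eps\le1/2$. The continuous function
$\int_0^t\beta$ then cannot reach the value $1$ for $t\le T$. So every
$u^n$ exists on $[0,T]$ and obeys the bounds above.

\medskip\noindent\emph{Step 4: the limit.}
The function $u^n$ solves \eqref{form} with the error
$e^n=(\Pi_n-1)N(u^n)$. By \eqref{tame},
\[
\|e^n\|_{L^1H^{-1/2}}\le2^{-n(s-1/2)}\|N(u^n)\|_{L^1H^{s-1}}
\lesssim2^{-n(s-1/2)}R .
\]
Proposition \ref{lip} shows that $(u^n)$ is a Cauchy sequence in
$C([0,T];H^{-1/2})$. Being bounded in $L^\infty H^s$, it converges in
$C([0,T];H^{2/3})$. By Step 1 the limit $u$ solves \eqref{form}, and
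$u(0)=u_0$. The bounds for $P_ju^n$ in \eqref{b1} and \eqref{b2} pass to
the limit. The first makes $\sum_jP_ju$ converge in $C([0,T];H^s)$, and the
second makes it converge in $L^pC^\sigma\subset L^2C^\sigma$. \qed

\end{document}
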